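# Incomplete Passthrough under Fairness Concerns: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main result of Eyster, Madarász, and Michaillat (2021): a monopoly whose customers resent high markups and underinfer costs from prices charges a reduced markup and passes cost changes through only in part. The proof solves the first-order condition for the cost instead of the price. One derivative of the resulting expression shows that the optimal price is unique and differentiable, gives the passthrough formula, and places the passthrough strictly between zero and one. In the New Keynesian version of the model, a two-period price deviation replaces the firm's Lagrangian and yields both Phillips curves.

## 1. Introduction

When a firm's marginal cost rises by one percent, its price typically rises by much less (Carlsson and Nordström Skans 2012). Eyster, Madarász, and Michaillat (2021), henceforth EMM, trace this rigidity to fairness. Their customers read part of any price increase as a higher markup, which makes demand more elastic and leads the firm to absorb some of the cost.

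EMM's Proposition 1 makes this idea precise with formulas for the markup and the passthrough. Its proof treats the price as an implicit function of the cost, and so takes several stages. It finds the boundary behavior of the elasticity of the fairness function, shows that profits are unimodal, solves a fixed-point problem for the markup, and then differentiates the fixed point.

This paper proves the whole proposition without those stages (Section 3). Two observations suffice. First, profits factor into a term that depends only on the true markup and a term that depends only on the price, so the first-order condition is already the markup formula. Second, that formula gives the cost explicitly as a function of the price. The elasticity of this function is one plus a positive term, and the remaining claims follow from that fact. The complete proof is the three paragraphs of Appendix A.

I then shorten the proofs of EMM's other two propositions, which describe the short-run and long-run Phillips curves (Section 4). The obstacle there is that today's price affects beliefs at every future date. A suitable price change tomorrow cancels this effect, leaving only two periods to consider.

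## 2. Related Literature

The models and the three propositions are EMM's, and I know of no other proof written for them. I follow the numbering of their arXiv version dated August 2020.

The tools are classical. Writing the optimal price as the inverse of marginal revenue, viewed as a function of price, is familiar from Myerson (1981) and Bulow and Roberts (1989). Lariviere (2006) studies increasing elasticity as a regularity condition for pricing problems. Bulow and Pfleiderer (1983) and Weyl and Fabinger (2013) relate passthrough to the curvature of demand. Mrázová and Neary (2017) tie incomplete proportional passthrough to an elasticity that rises with the price. The deviation in Section 4 is an instance of the usual variational argument for Euler equations (Stokey, Lucas, and Prescott 1989, chapter 4).

The closest alternative proof would follow the standard treatment of monopoly, as presented by Zou (2025) for log-concave demand and by Koh (2026, section 2) for local passthrough. That route obtains existence from the extreme-value theorem, as I do. It then uses concavity of revenue for uniqueness, the implicit-function theorem for differentiability, and demand curvature for the passthrough. My contribution is to replace these three steps with one calculation that lands directly on EMM's formula.

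## 3. Monopoly Model

### 3.1. Assumptions

Fix $\epsilon>1$ and write $\mu=\epsilon/(\epsilon-1)$. A monopoly with constant marginal cost $C>0$ posts a price $P>0$, so its markup is $M=P/C$. The customer estimates the cost to be $C^p(P)$ and the markup to be $M^p(P)=P/C^p(P)$. She buys the quantity $Y\ge 0$ that maximizes
$$
\mu\,[F(M^p)\,Y]^{1/\mu}-PY,
$$
where $F$ is the fairness function.

**Definition 1.** The customer *cares about fairness* if $F$ is twice differentiable, strictly decreasing, and weakly concave on $[0,M^h]$, with $F(M^h)=0$ and $M^h>\mu$. Beyond $M^h$, $F=0$ and she buys nothing.

For $m\in(0,M^h)$, the elasticity and superelasticity of $F$ are
$$
\phi(m)=-\frac{mF'(m)}{F(m)},\qquad \sigma(m)=\frac{m\phi'(m)}{\phi(m)}.
$$

**Definition 2.** The customer *updates subproportionally* if $C^p(P)=(C^b)^\gamma(P/\mu)^{1-\gamma}$, where $\gamma\in(0,1]$ and the prior belief $C^b>0$ is such that $M^p(C)<M^h$.

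The perceived markup is then
$$
M^p(P)=\mu^{1-\gamma}(P/C^b)^\gamma. \tag{1}
$$
It reaches $M^h$ at the price $P^h=\mu C^b(M^h/\mu)^{1/\gamma}$, so the restriction on $C^b$ says that $C<P^h$.

EMM state this restriction in words after their Definition 3. The inequality printed in that definition, $C^b>(M^h)^{-1/\gamma}C/\mu$, contains a slip: it only gives $M^p(C)<\mu M^h$. For instance, it admits $\epsilon=2$, $\gamma=1$, $F(m)=3-m$, $C^b=1$, and $C=4$, where no price above cost sells anything. The same happens whenever $C\ge P^h$, so Definition 2 covers every case in which the proposition can hold.

### 3.2. Demand and Pricing

The customer's objective is concave in $Y$, and her first-order condition gives the demand $Y=P^{-\epsilon}F^{\epsilon-1}$. Profits $(P-C)Y$ therefore factor as
$$
V(P)=\left(1-\frac{C}{P}\right)\left[\frac{F(M^p(P))}{P}\right]^{\epsilon-1}. \tag{2}
$$
The monopoly maximizes $V$. The cost passthrough is $\beta=d\ln P/d\ln C$, where $P$ is the optimal price and the belief function is held fixed.

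### 3.3. No Fairness Concerns or Rational Inference of Costs

If the fairness factor in (2) is a positive constant, then for $P>C$,
$$
\frac{d\ln V}{d\ln P}=\frac{1}{M-1}-(\epsilon-1).
$$
This is positive for $M<\mu$ and negative for $M>\mu$, so the monopoly sets $M=\mu$, and $\beta=1$.

Both of EMM's benchmarks are of this kind. Without fairness concerns, $F\equiv1$. In their separating equilibrium with rational inference, costs are at most some $C^h$. The customer infers $C^p=P/\mu$ from any price $P\le\mu C^h$; at higher prices she infers a zero cost and buys nothing. The fairness factor thus equals $F(\mu)>0$ at every price that sells. The monopoly charges $\mu C$, which confirms her inference.

### 3.4. Fairness Concerns and Subproportional Inference of Costs

**Analytical Results.** The following is EMM's main result.

**Proposition 1.** *Suppose that the customer cares about fairness and updates subproportionally. Then the monopoly has a unique optimal price. Its markup is the unique solution in $(0,P^h/C)$ of*
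$$
M=1+\frac{1}{\epsilon-1}\cdot\frac{1}{1+\gamma\phi(M^p(M\cdot C))}, \tag{3}
$$
*and $1<M<\epsilon/(\epsilon-1)$. The optimal price is differentiable in $C$, with passthrough*
$$
\beta=1\bigg/\left\{1+\frac{\gamma^2\phi\sigma}{(1+\gamma\phi)[\epsilon+(\epsilon-1)\gamma\phi]}\right\}\in(0,1), \tag{4}
$$
*where $\phi$ and $\sigma$ are evaluated at $M^p(M\cdot C)$. In particular, both the markup and the passthrough are strictly below their values without fairness concerns or with rational inference.*

The proof is in Appendix A. The idea is to ask which cost would justify a given price. The right-hand side of (3) depends only on the price, so that cost is the price divided by a known markup. This markup falls as the price rises, so the cost must rise by more than one percent to justify a one-percent increase in price.

**Comparison with the Literature.** Each of the three proofs below needs the first-order condition and the signs of $\phi$ and $\sigma$. The table lists what else each one uses.

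| Claim | EMM, Appendices A.1–A.3 | Standard route | This paper |
|---|---|---|---|
| Existence | Blowup of $\phi$ and sign analysis of $V'$ | Extreme-value theorem | Extreme-value theorem |
| Uniqueness | One crossing argument for $V'$ and another for (3) | Concavity of revenue in quantity | Derivative (A2) |
| Differentiability | Taken for granted | Second-order condition and implicit-function theorem | Same derivative |
| Formula (4) | Implicit differentiation, then solving for $\beta$ | Demand curvature, converted into $\phi$ and $\sigma$ | Same derivative |

The usual implicit-function theorem would also require $F''$ to be continuous. EMM do not assume this, and Appendix A does not need it.

**Additional Analytical Results.** EMM remark in a footnote that their results extend to the logistic function $F(m)=1/(1+m^\theta)$ with $\theta>0$. Their written proof uses $\phi\to\infty$, whereas this function has $\phi<\theta$. The proof in Appendix A covers it with $P^h=\infty$. Indeed $\phi=\theta m^\theta/(1+m^\theta)>0$ and $\sigma=\theta/(1+m^\theta)>0$, and profits attain a maximum because $V(P)\le P^{1-\epsilon}\to0$.

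## 4. New Keynesian Model

This section treats EMM's two macroeconomic propositions. Proposition 1 does not depend on it.

### 4.1. Assumptions

There are unit continua of households and firms. Each household maximizes
$$
\mathbb E_0\sum_{t\ge0}\delta^t\left[\ln Z(t)-\frac{N(t)^{1+\eta}}{1+\eta}\right],\qquad \delta\in(0,1),\quad \eta>0.
$$
Here $N$ is labor, and $Z$ is a CES aggregate, with elasticity $\epsilon$, of the fairness-adjusted quantities $F(M^p_j)Y_j$. Households trade bonds, own the firms, and set the wages of their own labor varieties.

Firm $j$ produces $A(t)N_j(t)^\alpha$, where $\alpha\in(0,1]$ and $N_j$ is a CES aggregate of labor varieties with elasticity $\nu>1$. It maximizes expected profits, valued at households' discounted marginal utility of money. Its perceived cost follows
$$
C^p_j(t)=C^p_j(t-1)^\gamma\,[P_j(t)/\mu]^{1-\gamma},\qquad \gamma\in(0,1). \tag{5}
$$
An interest-rate rule closes the model but does not enter the proofs.

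As in EMM, the propositions give conditions that a symmetric equilibrium must satisfy. They concern steady states and small fluctuations around them. I therefore take $M^p(t)$ to stay in a compact subset of $(0,M^h)$ and $M(t)$ to stay away from zero, which permits differentiation under expectations.

Bars denote steady-state values. Hats denote log deviations from steady state, except that inflation $\pi(t)=\ln[P(t)/P(t-1)]$ has $\hat\pi=\pi-\bar\pi$.

### 4.2. Demand for Goods and Pricing

A fairness-adjusted unit of good $j$ costs $P_j/F_j$, so CES demand for such units is proportional to $(P_j/F_j)^{-\epsilon}$. Hence $Y_j$ is proportional to $P_j^{-\epsilon}F_j^{\epsilon-1}$, as in Section 3.

With logarithmic utility, the marginal utility of money is the reciprocal of spending, $1/(PY)$. A household faces a labor demand with elasticity $\nu$, so its wage $W$ satisfies $(1-1/\nu)W/(PY)=N^\eta$. Marginal cost is $C=WN/(\alpha Y)$. Together these give
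$$
N(t)=\left[\frac{(\nu-1)\alpha}{\nu\,M(t)}\right]^{1/(1+\eta)}. \tag{6}
$$
Dividing $P(t)$ by (5) gives
$$
M^p(t)=\mu^{1-\gamma}\left[e^{\pi(t)}M^p(t-1)\right]^\gamma. \tag{7}
$$

The last condition describes pricing. Write $L=1-1/M$ for the Lerner index, $\phi(t)=\phi(M^p(t))$, and $g=(1-\delta)\gamma/(1-\delta\gamma)$.

**Lemma 1.** *In equilibrium,*
$$
1-L(t)[\epsilon+(\epsilon-1)\gamma\phi(t)]=\delta\gamma\,\mathbb E_t\big\{1-L(t+1)[\epsilon+(\epsilon-1)\phi(t+1)]\big\}. \tag{8}
$$
*In a steady state,*
$$
\bar M=1+\frac{1}{\epsilon-1}\cdot\frac{1}{1+g\bar\phi}. \tag{9}
$$

Equation (8) is a rearrangement of EMM's pricing equation, which they derive from a Lagrangian with three sequences of multipliers. The proof in Appendix B.1 uses none. It rests on the fact that raising the log price by $h$ today and lowering it by $\gamma h$ tomorrow returns beliefs exactly to their original path.

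### 4.3. Effects of Monetary Policy in the Short Run

**Proposition 2.** *To first order around a steady state,*
$$
(1-\delta\gamma)\,\hat m^p(t)-\lambda_1\hat n(t)=\delta\gamma\,\mathbb E_t\hat\pi(t+1)-\lambda_2\,\mathbb E_t\hat n(t+1), \tag{10}
$$
*where*
$$
\lambda_1=(1+\eta)(1+g\bar\phi)\frac{\epsilon+(\epsilon-1)\gamma\bar\phi}{\gamma\bar\phi\bar\sigma},\qquad
\lambda_2=\delta(1+\eta)(1+g\bar\phi)\frac{\epsilon+(\epsilon-1)\bar\phi}{\bar\phi\bar\sigma}.
$$
*Along a path with an infinite past, $\hat m^p(t)=\sum_{s\ge0}\gamma^{s+1}\hat\pi(t-s)$, so this Phillips curve involves both past and expected inflation.*

The proof, in Appendix B.2, linearizes (8).

### 4.4. Effects of Monetary Policy in the Long Run

To allow for acclimation, EMM take $F(m)=1-\theta(m-M^f)$ with $\theta>0$. The fair markup is $M^f=\chi\bar M^p+(1-\chi)\mu$ with $\chi\in[0,1]$, and each firm treats it as given.

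**Proposition 3.** *Across steady states with a positive fairness factor, the markup (9) is strictly decreasing in inflation and employment (6) is strictly increasing in inflation. The long-run Phillips curve therefore slopes upward.*

The proof is in Appendix B.3. Faster inflation keeps perceived costs further behind prices, which raises $\bar\phi$.

## 5. Conclusion

In EMM's monopoly model, the price is an implicit function of the cost, but the cost is an explicit function of the price. Working in the second direction reduces their main result to a first-order condition and one derivative. In their dynamic model, the effect of a price change on beliefs can be undone in one period, which reduces the firm's optimality condition to a comparison of two dates.

## Appendix A. Derivations for the Monopoly Model

### Proof of Proposition 1

**Signs.** On $(0,M^h)$ we have $F>0$ and $F''\le0$, and concavity gives $F'(m)\le[F(m)-F(0)]/m<0$. Hence $\phi>0$, and logarithmic differentiation gives $\sigma=1+\phi+mF''/F'>0$.

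**Markup.** For $P\in(0,P^h)$, let $K(P)=(\epsilon-1)[1+\gamma\phi(M^p(P))]$. Profits (2) are continuous, positive on $(C,P^h)$, and nonpositive elsewhere. So an optimal price exists, and every optimal price lies in $(C,P^h)$. By (1) and (2), it satisfies
$$
0=\frac{d\ln V}{d\ln P}=\frac{1}{M-1}-K(P).
$$
Thus $M=1+1/K(P)$, which is (3), and $K>\epsilon-1$ gives $1<M<\epsilon/(\epsilon-1)$.

**Passthrough and Uniqueness.** With $P=M\cdot C$, equation (3) is equivalent to
$$
\ln C=\ln P-\ln\left(1+\frac{1}{K(P)}\right). \tag{A1}
$$
The right-hand side does not involve $C$. Since $dK/d\ln P=(\epsilon-1)\gamma^2\phi\sigma$, its derivative with respect to $\ln P$, at any $P\in(0,P^h)$, is
$$
1+\frac{dK/d\ln P}{K(1+K)}=1+\frac{\gamma^2\phi\sigma}{(1+\gamma\phi)[\epsilon+(\epsilon-1)\gamma\phi]}>1. \tag{A2}
$$
A function with a positive derivative on an open interval is one-to-one, and its inverse is differentiable with the reciprocal derivative. Hence, for each $C\in(0,P^h)$, the optimal price is the only solution of (A1), and $d\ln P/d\ln C$ exists and equals the reciprocal of (A2). This is (4). The benchmark values $M=\epsilon/(\epsilon-1)$ and $\beta=1$ were computed in Section 3.3. ∎

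## Appendix B. Derivations for the New Keynesian Model

### B.1. Proof of Lemma 1

**Objective.** The equilibrium wage bill is $WN=\alpha PY/M$. So a firm whose price and output are $p$ and $y$ times their equilibrium values earns $PY[py-(\alpha/M)y^{1/\alpha}]$. Its discount factor is proportional to $\delta^t/(PY)$, so it maximizes
$$
\mathbb E_0\sum_{t\ge0}\delta^t\left[p(t)y(t)-\frac{\alpha}{M(t)}\,y(t)^{1/\alpha}\right].
$$
Demand gives $d\ln y=-\epsilon\,d\ln p-(\epsilon-1)\phi\,d\ln M^p_j$. At $p=y=1$, the differential of the term in brackets is therefore
$$
d\ln p+L\,d\ln y=d\ln p-L\left[\epsilon\,d\ln p+(\epsilon-1)\phi\,d\ln M^p_j\right]. \tag{B1}
$$

**Deviation.** On an arbitrary event known at date $t$, add $h$ to $\ln P_j(t)$ and subtract $\gamma h$ from $\ln P_j(t+1)$. By (5), $\ln C^p_j(t)$ changes by $(1-\gamma)h$, and $\ln C^p_j(t+1)$ changes by
$$
\gamma(1-\gamma)h-(1-\gamma)\gamma h=0.
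$$
So the pair $(\ln p,\ln M^p_j)$ moves by $(h,\gamma h)$ at date $t$, by $(-\gamma h,-\gamma h)$ at date $t+1$, and not at all afterward. The derivative of the objective must vanish at $h=0$. Since the event is arbitrary, (B1) turns this condition into (8).

**Steady State.** With constant $L$ and $\phi$, equation (8) reads
$$
1-\delta\gamma=\bar L\left[(1-\delta\gamma)\epsilon+(1-\delta)\gamma(\epsilon-1)\bar\phi\right].
$$
Hence $1/(\bar M-1)=1/\bar L-1=(\epsilon-1)(1+g\bar\phi)$, which is (9). ∎

### B.2. Proof of Proposition 2

Equation (6) gives $\hat m=-(1+\eta)\hat n$. Using (9), we have to first order
$$
L-\bar L=\frac{\bar L\,\hat m}{\bar M-1}=-\bar L(\epsilon-1)(1+g\bar\phi)(1+\eta)\,\hat n,\qquad \phi-\bar\phi=\bar\phi\bar\sigma\,\hat m^p.
$$
Linearizing (8) with these expressions and dividing by $-\bar L(\epsilon-1)\gamma\bar\phi\bar\sigma$ gives
$$
\hat m^p(t)-\lambda_1\hat n(t)=\delta\,\mathbb E_t\hat m^p(t+1)-\lambda_2\,\mathbb E_t\hat n(t+1).
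$$
By (7), $\hat m^p(t+1)=\gamma[\hat\pi(t+1)+\hat m^p(t)]$, and substituting this yields (10). Iterating the same recursion backward gives the series for $\hat m^p(t)$, because $\gamma<1$ and $\hat m^p$ is bounded. ∎

### B.3. Proof of Proposition 3

The proof of Lemma 1 only needs $F$ to be positive and continuously differentiable near the equilibrium perceived markups, so (9) applies. Equation (7) and the form of $F$ give
$$
\bar M^p=\mu\exp\left(\frac{\gamma\bar\pi}{1-\gamma}\right),\qquad 
\bar\phi=\frac{\theta\bar M^p}{1-\theta(1-\chi)(\bar M^p-\mu)}.
$$
As $\bar\pi$ rises, the numerator of $\bar\phi$ strictly increases and its positive denominator weakly decreases. So $\bar\phi$ strictly increases, $\bar M$ strictly decreases by (9), and $\bar N$ strictly increases by (6). ∎
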